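\documentclass{amsart}
\usepackage{amssymb,amsmath,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\A{\mathbb{A}}
\def\CC{\mathbb{C}}
\def\FF{\mathbb{F}}
\def\P{\mathbb{P}}
\def\Q{\mathbb{Q}}
\def\R{\mathbf{R}}
\def\RR{\mathbb{R}}
\def\Z{\mathbb{Z}}

\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title{Realization spaces for orientable matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We associate to each simple matroid of rank three an orientable matroid of rank three, with at most three points on each line, whose realization space is smooth and surjective over that of the given matroid. It follows that every characteristic set of a matroid is the characteristic set of a pseudoline arrangement with only double and triple points, which answers two recent questions on orientable matroids, and that realization spaces of orientable matroids satisfy Murphy's Law over the integers. We also construct, for each prime $p$, an orientable matroid that is algebraic only in characteristic $p$.
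\end{abstract}

\maketitle

\section{Introduction}

An orientation of a matroid is an assignment of signs to its ordered bases that obeys the same rules as the signs of the maximal minors of a real matrix. Over the smallest fields, the existence of an orientation forces realizability in characteristic zero. An orientable matroid that is realizable over $\FF_2$ is regular \cite{BL78}, one that is realizable over $\FF_3$ is dyadic \cite{LS99}, and in both cases it is realizable over $\Q$. The recent preprint \cite{Ori26} shows that this does not persist over other fields, by constructing orientable matroids $M_p$ that are realizable only in characteristic $p$. The smallest of these has rank six. The preprint asks whether there is an orientable matroid of rank three that is realizable over a finite field but not in characteristic zero \cite[Question~5.1]{Ori26}, and which finite sets of primes occur as the set of characteristics in which an orientable matroid is realizable \cite[Question~5.2]{Ori26}. Here we answer both questions, using Desargues' Theorem to replace an arbitrary matroid of rank three by an orientable one with essentially the same realizations.

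Let $M$ be a simple matroid of rank three on a set $E$. Its \emph{realization space} is the locally closed subscheme $\R_M$ of $(\P^2_\Z)^E$ on which the determinant of each dependent triple vanishes and the determinant of each basis is invertible. A point of $\R_M$ may be read either as a configuration of points or, dually, as an arrangement of lines. By the topological representation theorem \cite{FL78}, the matroid $M$ is orientable exactly when it is the intersection pattern of an arrangement of pseudolines in the real projective plane.

In Section~\ref{desargues} we define the \emph{Desargues matroid} $D_M$ of $M$. If $M$ has $n$ elements, then $D_M$ is a simple matroid of rank three with $n(n+3)/2$ elements, no four of which are collinear.

\begin{theorem} \label{main}
Let $M$ be a simple matroid of rank three with $n$ elements. Then $D_M$ is orientable, and there is a smooth surjective morphism $\R_{D_M} \rightarrow \R_M$ whose fibers are dense open subschemes of $(\P^1)^{2n}$.
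\end{theorem}

\noindent No assumption is made about the orientability of $M$.

\begin{corollary} \label{fields}
Let $k$ be a field with at least $n^5$ elements. Then $D_M$ is realizable over $k$ if and only if $M$ is realizable over $k$.
\end{corollary}

\noindent For instance, the Fano matroid is not orientable, but its Desargues matroid is the intersection pattern of an arrangement of thirty-five pseudolines with forty-nine triple points. This pattern is realized by lines over every sufficiently large finite field of characteristic two, and over no field of any other characteristic. This answers the first question. Some lower bound on the size of $k$ is needed in the corollary, by the results on $\FF_2$ and $\FF_3$ quoted above.

The \emph{characteristic set} of a matroid is the set of characteristics of the fields over which it is realizable. Every characteristic set is either a finite set of primes or the complement of one in $\{0,2,3,5,\ldots\}$, and all such sets occur; the case of finite sets is a theorem of Kahn \cite{Kah82}. The answer to the second question is that orientability imposes no further restriction.

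\begin{theorem} \label{characteristic}
Let $P$ be a finite set of primes, or the complement of such a set in $\{0,2,3,5,\ldots\}$. Then $P$ is the characteristic set of an orientable simple matroid of rank three with at most three points on each line.
\end{theorem}

This is a special case of a universality theorem, which we obtain by combining Theorem~\ref{main} with Lafforgue's form of Mn\"ev's theorem.

\begin{theorem} \label{Murphy}
Let $X$ be an affine scheme of finite type over $\Z$. There is an orientable simple matroid $N$ of rank three, with at most three points on each line, and a smooth surjective morphism $\R_N \rightarrow X$ that is surjective on $k$-points for every infinite field $k$.
\end{theorem}

\noindent In the terminology of Vakil \cite{Vak06}, the realization spaces of pseudoline arrangements with only double and triple points satisfy Murphy's Law. Up to smooth morphisms, they exhibit every singularity of finite type over $\Z$.

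\begin{remark}
The universality theorems of Mn\"ev \cite{Mne88} and Shor \cite{Sho91} for oriented matroids concern realizations over the real numbers. The versions for schemes \cite{Laf03, LV13} concern all characteristics, but make no claim of orientability. Theorem~\ref{Murphy} produces orientable matroids even for schemes such as $\Spec \Z/p^m$, which have no points in characteristic zero.
\end{remark}

It is also asked in \cite[Question~5.3]{Ori26} whether $M_p$ is algebraic over some field of positive characteristic other than $p$. In Section~\ref{algebraic} we use a variant of our construction to show that there are orientable matroids for which this does not happen.

\begin{theorem} \label{only p}
For each prime $p$, there is an orientable matroid of rank four that is realizable over every infinite field of characteristic $p$, and is not algebraic over any field of another characteristic.
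\end{theorem}

\noindent We do not decide that question for the particular matroids $M_p$. Nor do we determine the least number of elements in an orientable matroid that is realizable only in positive characteristic, which is the other part of \cite[Question~5.1]{Ori26}.

\smallskip

\noindent \textbf{Conventions.} All matroids are finite, and realizable means linearly representable. We refer to \cite{Oxl11} for standard facts about matroids. We write $[u,v,w]$ for the determinant of three vectors, and identify $\P^2$ with its dual by the dot product, so the cross product gives both the line through two points and the intersection of two lines.

\section{Orientations and relaxations} \label{relaxations}

We use the following description of orientations by three-term Grassmann--Pl\"ucker relations \cite[Theorem~3.6.2]{BLSWZ}. A matroid of rank $r$ on a set $E$ is orientable if and only if there is an alternating function $\chi : E^r \rightarrow \{-1,0,1\}$, nonzero exactly on the ordered bases, such that for all $S \in E^{r-2}$ and all $a,b,c,d \in E$ the three numbers
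\begin{equation} \label{three terms}
\chi(S,a,b)\chi(S,c,d), \qquad -\chi(S,a,c)\chi(S,b,d), \qquad \chi(S,a,d)\chi(S,b,c)
\end{equation}
are either all zero or include both $1$ and $-1$. A realization over $\RR$ gives such a function, by taking signs of determinants.

A \emph{circuit-hyperplane} is a set $H$ of $r$ elements that is not a basis, but such that every set of $r$ elements meeting $H$ in exactly $r-1$ elements is a basis. Adding $H$ to the list of bases gives a new matroid, called the \emph{relaxation} at $H$ \cite[Section~1.5]{Oxl11}. Every other circuit-hyperplane remains a circuit-hyperplane in the relaxation, so any collection of them can be relaxed in turn.

The following lemma is well known. It accounts for the orientability of the non-Pappus and V\'amos matroids, and is an instance of the local perturbations of oriented matroids in \cite{FT88} and \cite[Section~7.3]{BLSWZ}. We include the short proof.

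\begin{lemma} \label{relax}
A matroid obtained from an orientable matroid by relaxing circuit-hyperplanes is orientable.
\end{lemma}

\begin{proof}
It is enough to relax one circuit-hyperplane $H$. Let $\chi$ be an orientation, and let $\chi'$ be the alternating function that is $1$ on a chosen ordering of $H$ and agrees with $\chi$ away from the orderings of $H$. We check the condition on (\ref{three terms}) for $\chi'$.

If there is a repetition among $S,a,b,c,d$, then the condition holds for every alternating function. Otherwise, the six sets that appear in (\ref{three terms}) are distinct, and we may assume that one of them is $H$. The product involving $H$ is zero for $\chi$. The four sets in the other two products meet $H$ in $r-1$ elements, so they are bases. These two products are therefore nonzero, and have opposite signs because $\chi$ is an orientation. They are unchanged when $\chi$ is replaced by $\chi'$, and the lemma follows.
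\end{proof}

\section{Desargues matroids} \label{desargues}

Fix $n \geq 3$, and let $G_n$ be the complete graph on the vertices $\alpha, \beta, 1, \ldots, n$ with the edge $\alpha\beta$ removed. It has $n(n+3)/2$ edges. We write $a_i$ for the edge $\alpha i$, $b_i$ for the edge $\beta i$, and $c_{ij} = c_{ji}$ for the edge $ij$.

\begin{definition}
Let $T$ be a set of three-element subsets of $\{1, \ldots, n\}$. The matroid $D(T)$ is the simple matroid of rank three on the edges of $G_n$ whose dependent triples are the triangles
\[
\{a_i, a_j, c_{ij}\} \ \mbox{ and } \ \{b_i, b_j, c_{ij}\} \ \mbox{ for } i \neq j,
\]
together with the triangles $\{c_{ij}, c_{jk}, c_{ki}\}$ for $\{i,j,k\} \in T$.
\end{definition}

\noindent Two triangles in a graph share at most one edge. Therefore $D(T)$ is a matroid, each of its lines has at most three points, and each of its dependent triples is a circuit-hyperplane. If $M$ is a simple matroid of rank three on $\{1, \ldots, n\}$, then its \emph{Desargues matroid} $D_M$ is $D(T)$, where $T$ is the set of dependent triples of $M$.

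\begin{example}
Suppose $n = 3$ and $T$ consists of the set $\{1,2,3\}$. Then $D(T)$ is the Desargues configuration with its center of perspective deleted. The two triangles in perspective have vertices $a_i$ and $b_i$, the points $c_{ij}$ lie on the axis, and the center would correspond to the missing edge $\alpha\beta$. For larger $n$, the matroid $D(T)$ contains one such pair of triangles for each triple of indices, and $T$ records which pairs have an axis.
\end{example}

We need Desargues' Theorem over an arbitrary base. It takes the form of the following classical identity; see \cite{DRS74} for identities of this kind.

\begin{lemma} \label{identity}
Let $a_1,a_2,a_3,b_1,b_2,b_3$ be vectors in $R^3$, where $R$ is a commutative ring, and set
\begin{equation} \label{formulas}
\ell_i = a_i \times b_i, \qquad c_{ij} = (a_i \times a_j) \times (b_i \times b_j).
\end{equation}
Then
\[
[c_{23}, c_{31}, c_{12}] = [a_1,a_2,a_3] \, [b_1,b_2,b_3] \, [\ell_1,\ell_2,\ell_3].
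\]
\end{lemma}

\begin{proof}
This is an identity of polynomials with integer coefficients, so we may assume that $R = \CC$ and that the $a_i$ are independent. Both sides are invariant under $\SL_3$ and homogeneous of degree two in $a_1$, so we may further assume that $a_1,a_2,a_3$ is the standard basis $e_1,e_2,e_3$. Let
\[
B = \begin{pmatrix} p & x & u \\ v & q & y \\ z & w & r \end{pmatrix}
\]
be the matrix with columns $b_1,b_2,b_3$, and set
\[
\delta(B) = [e_1 \times b_1, e_2 \times b_2, e_3 \times b_3] = uvw - xyz.
\]
The right side of the identity is $\det(B) \delta(B)$. The columns of the cofactor matrix of $B$ are $b_2 \times b_3$, $b_3 \times b_1$, and $b_1 \times b_2$, so the left side is the value of $\delta$ on the cofactor matrix, which is
\[
(vw - qz)(uw - rx)(uv - py) - (yz - rv)(xz - pw)(xy - qu).
\]
This expands to
\[
(uvw - xyz)(pqr + uvw + xyz - pwy - quz - rvx),
\]
and the second factor is $\det(B)$.
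\end{proof}

The next proposition produces a realization of some $D(T)$ from any collection of distinct lines. It is important that the lines are allowed to pass through a common point.

\begin{proposition} \label{general points}
Let $L_1, \ldots, L_n$ be distinct lines in the projective plane over an infinite field, and let $T$ be the set of triples of indices of concurrent lines. For $(a_i,b_i)_{i}$ in a dense open subset of $\prod_i (L_i \times L_i)$, the lines $a_ia_j$ and $b_ib_j$ meet in a single point $c_{ij}$, and the points $a_i$, $b_i$, $c_{ij}$ realize $D(T)$.
\end{proposition}

\begin{proof}
The parameter space is irreducible, so we may impose finitely many nonempty open conditions, one at a time. We first require that $a_i \neq b_i$, that neither of these points lies on $L_j$ for $j \neq i$, and that no three of the points $a_i$, and no three of the points $b_i$, are collinear. Then no three of $a_i, b_i, a_j, b_j$ are collinear, so $c_{ij}$ is defined and is different from these four points. The triples $\{a_i,a_j,c_{ij}\}$ and $\{b_i,b_j,c_{ij}\}$ are collinear by construction. By Lemma~\ref{identity}, the triple $\{c_{ij}, c_{jk}, c_{ki}\}$ is collinear if and only if $L_i$, $L_j$, and $L_k$ are concurrent. This accounts for all triangles in $G_n$. It remains to show that three edges that do not form a triangle give noncollinear points, for general values of the parameters.

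Suppose we vary $(a_i,b_i)$ and keep the other parameters fixed. The points that correspond to edges not containing the vertex $i$ stay fixed. Each of $a_i$ and $b_i$ sweeps out a dense subset of $L_i$. Each $c_{ij}$ sweeps out a dense subset of the plane, since it is equal to a given general point $q$ when $a_i$ and $b_i$ are the intersections of $L_i$ with the lines $a_jq$ and $b_jq$. In particular, we may require that no $c_{ij}$ lies on any of the given lines. Then $a_i$ and $b_i$ are the only points of the configuration on $L_i$.

We may also require that all of the points are distinct. Indeed, for any two edges other than a pair $\{a_i,b_i\}$, some vertex in $\{1, \ldots, n\}$ lies on exactly one of them, so one of the two points can be moved while the other stays fixed.

Now consider three edges that do not form a triangle, and hence form a forest. Suppose some vertex $i \in \{1, \ldots, n\}$ is a leaf of this forest. The two edges that do not contain $i$ give distinct points that are not on $L_i$. These span a line different from $L_i$, which stays fixed as $(a_i,b_i)$ varies, and the third point can be moved off this line. Otherwise, the only leaves are $\alpha$ and $\beta$, and the forest is a path $\{a_i, c_{ij}, b_j\}$. The line through $a_i$ and $c_{ij}$ is $a_ia_j$, which does not contain $b_j$, and the proposition follows.
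\end{proof}

\begin{corollary} \label{orientable}
The matroid $D(T)$ is orientable, for every set of triples $T$.
\end{corollary}

\begin{proof}
Let $T_0$ be the set of all triples. Applying Proposition~\ref{general points} to $n$ distinct real lines through one point shows that $D(T_0)$ is realizable over $\RR$. The matroid $D(T)$ is obtained from $D(T_0)$ by relaxing the circuit-hyperplanes $\{c_{ij}, c_{jk}, c_{ki}\}$ for $\{i,j,k\} \notin T$, so it is orientable by Lemma~\ref{relax}.
\end{proof}

\section{Realizations of Desargues matroids} \label{realizations}

Let $M$ be a simple matroid of rank three on $\{1, \ldots, n\}$. In this section we view $\R_M$ as a space of line arrangements and $\R_{D_M}$ as a space of point configurations. Over $\R_M$ there are $n$ universal lines $\mathcal L_i \subset \P^2 \times \R_M$. They are distinct in every fiber, because any two elements of $M$ belong to a basis. Let $\mathbf P$ be the fiber product over $\R_M$ of two copies of each $\mathcal L_i$. This is a bundle with fiber $(\P^1)^{2n}$, and it parametrizes realizations of $M$ together with points $a_i$ and $b_i$ on the $i$th line.

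Theorem~\ref{main} follows from Corollary~\ref{orientable} and the following more precise statement.

\begin{theorem} \label{open}
The realization space $\R_{D_M}$ is isomorphic to an open subscheme of $\mathbf P$ that meets every fiber of $\mathbf P \rightarrow \R_M$.
\end{theorem}

\begin{proof}
Locally on any base, we represent points and lines by vectors that are unimodular, meaning nonzero in every fiber. On $\mathbf P$, define vectors $\ell_i$ and $c_{ij}$ by the formulas (\ref{formulas}). Let $U$ be the open subscheme of $\mathbf P$ on which, for each basis of $D_M$, the determinant of the corresponding three vectors among the $a_i$, $b_i$, $c_{ij}$ is invertible. These determinants are homogeneous in each $a_i$ and each $b_i$, so $U$ does not depend on the choice of representatives. By Proposition~\ref{general points}, it meets every geometric fiber of $\mathbf P \rightarrow \R_M$.

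We first construct a morphism from $U$ to $\R_{D_M}$. Any two elements of $D_M$ belong to a basis, so $c_{ij}$ and $\ell_i$ are unimodular on $U$. In particular, $\ell_i$ is an equation for $\mathcal L_i$. The determinants $[a_i,a_j,c_{ij}]$ and $[b_i,b_j,c_{ij}]$ vanish identically. If $\{i,j,k\}$ is dependent in $M$, then $[\ell_i,\ell_j,\ell_k]$ vanishes on $U$, and hence so does $[c_{jk},c_{ki},c_{ij}]$, by Lemma~\ref{identity}. Therefore the points $a_i$, $b_i$, $c_{ij}$ define a morphism $U \rightarrow \R_{D_M}$.

Conversely, let $a_i$, $b_i$, $c_{ij}$ be a realization of $D_M$ over a scheme $S$, and set $\ell_i = a_i \times b_i$. This vector is unimodular, since $a_i$ and $b_i$ are distinct in every fiber. The lines $a_i \times a_j$ and $b_i \times b_j$ are also distinct in every fiber, because $\{a_i,a_j,b_i\}$ is a basis. Their common kernel in $\mathcal O_S^3$ is therefore the line subbundle generated by their cross product. It contains $c_{ij}$, so after multiplying by a unit we may assume that $c_{ij}$ is given by (\ref{formulas}).

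The triples $\{a_i,a_j,a_k\}$ and $\{b_i,b_j,b_k\}$ are bases of $D_M$, so Lemma~\ref{identity} shows that $[\ell_i,\ell_j,\ell_k]$ is a unit times $[c_{jk},c_{ki},c_{ij}]$. Hence it is zero if $\{i,j,k\}$ is dependent in $M$, and invertible otherwise. In other words, the lines $\ell_i$ form a realization of $M$ over $S$. Together with the points $a_i$ and $b_i$, they give a morphism $S \rightarrow \mathbf P$, which factors through $U$. The two constructions are compatible with base change and inverse to each other, as required.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{fields}]
A $k$-point of $\R_{D_M}$ maps to a $k$-point of $\R_M$. Conversely, suppose $L_1, \ldots, L_n$ realize $M$ over $k$. Let each of $a_i$ and $b_i$ vary in an affine chart of $L_i$, with coordinates of degree at most one in a single parameter. The product $F$ of the determinants of all bases of $D_M$ is a polynomial in these $2n$ parameters, and it is nonzero by Theorem~\ref{open}.

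Each parameter occurs in at most $n$ of the vectors $a_i$, $b_i$, $c_{ij}$, and has degree at most one in each. Since $D_M$ has at most $n^2$ elements, each element belongs to fewer than $n^4$ bases. So $F$ has degree less than $n^5$ in each variable. A nonzero polynomial whose degree in each variable is less than the cardinality of $k$ does not vanish at every $k$-point, and a point where $F$ is nonzero gives a realization of $D_M$.
\end{proof}

\section{Algebraic representations} \label{algebraic}

Recall that a matroid is \emph{algebraic} over a field $k$ if its elements can be assigned to elements of an extension field so that the independent sets are exactly the sets that are algebraically independent over $k$. To prove Theorem~\ref{only p}, we replace Desargues' Theorem by the lemma that Ingleton and Main used to show that the V\'amos matroid is not algebraic. All transcendence degrees in this section are over $k$.

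\begin{lemma}[\cite{IM75}] \label{IM}
Let $F_1,F_2,F_3$ be algebraically closed extensions of $k$ of transcendence degree two, contained in a common field. Suppose that any two of them generate a field of transcendence degree three, and that all three generate a field of transcendence degree four. Then $F_1 \cap F_2 \cap F_3$ contains an element that is transcendental over $k$.
\end{lemma}

Let $M$ be a simple matroid of rank three. Let $V$ be the disjoint union of its set of points and its set of lines, where a line is any flat of rank two. Take two elements $x_v$ and $y_v$ for each $v \in V$. Let $\Pi$ be the set of all $x_l$ and $y_l$ for lines $l$, and write $Q_{uv} = \{x_u,y_u,x_v,y_v\}$ for distinct $u,v \in V$.

\begin{proposition} \label{W}
There is an orientable matroid $W_M$ of rank four on these elements in which all triples are independent, and the dependent sets of size four are the four-element subsets of $\Pi$ and the sets $Q_{el}$, where $e$ is a point on a line $l$. If $M$ is realizable over an infinite field $k$, then so is $W_M$.
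\end{proposition}

\begin{proof}
Suppose we are given distinct lines $K_v$ in $\P^3$ over an infinite field, and let $x_v$ and $y_v$ be general points of $K_v$. By Rado's theorem \cite{Rad42}, one can choose independent vectors from a list of subspaces if and only if any $s$ members of the list span a space of dimension at least $s$. It follows that any three of the points $x_v, y_v$ are independent, and that four of them are dependent if and only if the lines from which they were chosen lie in a plane.

First work over $\RR$. Fix a point $O$ in a plane. Take the $K_l$, for lines $l$ of $M$, to be distinct lines through $O$ in this plane, and take the $K_e$, for points $e$ of $M$, to be general lines through $O$ in $\P^3$. Any two of these lines are coplanar, and three or more are coplanar only if they are all of the form $K_l$. In the resulting matroid, the dependent sets of size four are the subsets of $\Pi$ and all of the sets $Q_{uv}$. Each $Q_{uv}$ that is not contained in $\Pi$ is a circuit-hyperplane. Relaxing all of these except the $Q_{el}$ with $e \in l$ gives $W_M$, which is orientable by Lemma~\ref{relax}.

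Now suppose $M$ is realized by points $z_e$ in a plane in $\P^3$ over $k$. Let $K_l$ be the line spanned by the points $z_e$ for $e \in l$, and let $K_e$ be a general line in $\P^3$ through $z_e$. The lines $K_e$ are pairwise disjoint and do not lie in the plane, and $K_e$ meets $K_l$ exactly when $e \in l$. General points on these lines therefore realize $W_M$.
\end{proof}

\begin{proposition} \label{descent}
If $W_M$ is algebraic over $k$, then $M$ is algebraic over $k$.
\end{proposition}

\begin{proof}
Choose an algebraic representation of $W_M$ in an algebraically closed field, and let $F_v$ be the algebraic closure of $k(x_v,y_v)$ in this field. The $F_v$ are distinct and have transcendence degree two, so the intersection of any two of them has transcendence degree at most one.

Fix a point $e$ and a line $l$ through $e$. There is at least one other line through $e$, and for each such line $m$ the fields $F_e$, $F_l$, and $F_m$ satisfy the hypotheses of Lemma~\ref{IM}. Therefore $F_e \cap F_l$ has transcendence degree one and is contained in $F_m$. Choose a transcendental element $z_e$ of $F_e \cap F_l$. Then $z_e$ is in $F_m$ for every line $m$ through $e$. On the other hand, if $m$ does not contain $e$, then $F_e$ and $F_m$ generate a field of transcendence degree four, so $z_e$ is not in $F_m$.

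We claim that the elements $z_e$ represent $M$. They are all algebraic over $k(\Pi)$, so any four of them are dependent. If $e$ and $f$ are distinct points, then some line contains $e$ but not $f$, so $z_f$ is not algebraic over $k(z_e)$. Hence $z_e$ and $z_f$ form a transcendence basis of $F_m$, where $m$ is the line through $e$ and $f$. A third element $z_g$ is algebraic over $k(z_e,z_f)$ exactly when it is in $F_m$, which happens exactly when $g$ is on $m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{only p}]
Let $M$ be the matroid of the projective plane over $\FF_p$. It is realizable over every field of characteristic $p$, and Gordon proved that it is algebraic only over fields of characteristic $p$ \cite{Gor88}. By Propositions~\ref{W} and \ref{descent}, the matroid $W_M$ has the required properties.
\end{proof}

\section{Murphy's Law for orientable matroids}

We use Mn\"ev's Universality Theorem in the following form, due to Lafforgue \cite[Section~1.8]{Laf03}. For every affine scheme $X$ of finite type over $\Z$, there is a matroid $M$ of rank three such that $\PGL_3$ acts freely on $\R_M$, with quotient isomorphic to an open subscheme $Y$ of $X \times \A^r$, for some $r$, that surjects onto $X$. We may take $M$ to be simple, since deleting repeated points does not change the realization space. A configuration with trivial stabilizer contains four points of which no three are collinear, and moving these to standard position identifies $\R_M$ with $\PGL_3 \times Y$.

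\begin{proof}[Proof of Theorem~\ref{Murphy}]
Choose $M$ and $Y$ as above, and let $N = D_M$. This matroid is orientable and has at most three points on each line. Consider the composition
\[
\R_N \rightarrow \R_M \cong \PGL_3 \times Y \rightarrow Y \rightarrow X.
\]
The first morphism is smooth and surjective by Theorem~\ref{main}, and the other two are smooth and surjective by construction. The fibers of the three morphisms over $k$-points are nonempty open subschemes of $(\P^1_k)^{2n}$, $\P^8_k$, and $\A^r_k$, respectively. If $k$ is infinite then each of these fibers has a $k$-point, and the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{characteristic}]
The characteristic set of the matroid $N$ in Theorem~\ref{Murphy} is the image of $\R_N$ in $\Spec \Z$, which is equal to the image of $X$. Let $d$ be the product of the primes in a given finite set. Taking $X = \Spec \Z/d$ gives this finite set, and taking $X = \Spec \Z[1/d]$ gives its complement.
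\end{proof}

\noindent Other choices of $X$ give finer information. If $f$ is a polynomial with integer coefficients, then $X = \Spec \Z[t]/(f)$ gives a pseudoline arrangement whose intersection pattern is realizable over an infinite field exactly when $f$ has a root in that field. Taking $X = \Spec \Z/p^m$ gives one that is realizable over a ring of characteristic $p^m$, but over no ring in which $p^m$ is nonzero.

We end with a consequence for real tropical geometry. Rau, Renaudineau, and Shaw proved that the fan of a matroid admits a real phase structure if and only if the matroid is orientable \cite{RRS22}.

\begin{corollary}
The tropical realization spaces of two-dimensional matroid fans that admit a real phase structure satisfy Murphy's Law. Every set $P$ as in Theorem~\ref{characteristic} is the set of characteristics in which some such fan is tropically realizable.
\end{corollary}

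\begin{proof}
Let $N = D_M$ be as in the proof of Theorem~\ref{Murphy}. No three of the elements $a_1,b_1,a_2,b_2$ are collinear, so $\R_N$ is the product of $\PGL_3$ and the quotient $\R_N/\PGL_3$. Katz and Payne proved that the tropical realization space of the fan of $N$ is a torus torsor over this quotient \cite{KP11}. It therefore has the same singularities as $\R_N$, up to smooth morphisms, and the same image in $\Spec \Z$.
\end{proof}

\end{document}
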